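# The Lie realization by generators and relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** MacAdam's Lie realization theorem gives a tangent adjunction between involution algebroids and groupoids in Weil spaces, in which both functors preserve finite products and base spaces. We prove it by presenting the realization of an algebroid with one family of generators and three relations. The proof needs no nerve theorem, coherence theorem or enriched category theory. It works in every locally presentable cartesian closed category with an infinitesimal object. Two independent sections give short proofs of the companion results: the Weil nerve theorem, and the identification of Lie algebroids with involution algebroids in manifolds.

## Introduction

Pradines (1967) associated a Lie algebroid to a differentiable groupoid. Among manifolds the reverse passage is obstructed (Crainic and Fernandes, 2003), so it is natural to look for it in a larger category. Tangent categories (Rosický, 1984; Cockett and Cruttwell, 2014) provide a setting for this. There the bracket of an algebroid can be replaced by a map resembling the canonical flip of a second tangent bundle, which leads to the involution algebroids of Burke and MacAdam (2019).

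MacAdam (2022), referred to below as *the thesis*, identifies involution algebroids in manifolds with Lie algebroids. It then describes involution algebroids as functors on Weil algebras, and builds towards the following result about the category $\mathcal W$ of Weil spaces.

**Theorem (The Lie Realization).** *The functor $\operatorname{Lie}:\mathsf{Gpd}(\mathcal W)\to\mathsf{Inv}(\mathcal W)$ has a left adjoint $|-|$. The adjunction is a tangent adjunction, and both functors preserve finite products and base spaces.*

The original proof passes through the Weil nerve theorem, and hence through the coherence theorem of Leung (2017). It also uses the enrichment of Garner (2018), the theories of Bourke and Garner (2019), an induction producing an infinitesimal object in groupoids, and product preservation for Kan extensions. We know of no other proof.

Our proof rests on one description. An element $a$ of an algebroid should give an arrow $[a,d]$ for each infinitesimal $d$. The anchor says where this arrow ends, the lift says how it rescales, and the involution says which squares commute. These rules present $|A|$, and the theorem can be read off from them.

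Several ingredients are borrowed. Infinitesimal cubes of arrows with a common source, and their products, are used by Nishimura (2007). Differentiating by maps out of a pair groupoid is an idea of Ševera (2006). The involution of a groupoid appears in Burke and MacAdam (2019). Adding tangent vectors by multiplying in a group is classical in synthetic differential geometry (Kock, 2006), and the tangent structure on the left adjoint is an instance of doctrinal adjunction (Kelly, 1974). For bracket-based Lie theory in tangent categories, see Aintablian and Blohmann (2025) and Lanfranchi (2026).

### Overview

Section 1 recalls definitions. Sections 2 and 3 contain the whole proof of the Lie realization theorem. Section 4 proves the Weil nerve theorem, and Section 5 treats manifolds. These last two sections shorten the corresponding arguments of the thesis, and the main proof does not use them.

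### Notation

Morphisms are composed in applicative order. Arrows inside a groupoid are composed in diagrammatic order, written $g;h$. Elements are generalized elements. A tangent structure is written $(T,p,0,+,\ell,c)$, the pullback powers of $p$ are $T_n$, and a *$T$-limit* is a limit preserved by every $T^n$.

A *tangent functor* carries a transformation $FT\Rightarrow TF$, not necessarily invertible, which commutes with the five structure maps. A *tangent adjunction* is an adjunction of tangent functors whose unit and counit commute with these transformations.

## 1. Involution algebroids

This section is expository. The limits mentioned in it are assumed to exist as $T$-limits, which is automatic in Sections 2, 3 and 5.

**Definition 1.1** (Cockett and Cruttwell, 2018). A *differential bundle* is a commutative monoid $(\pi:A\to M,\xi,+)$ over $M$, with pullback powers $A_n$ and a lift $\lambda:A\to TA$, such that:

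- $\lambda$ is additive over $0$ into $(T\pi,T\xi,T+)$, and over $\xi$ into $(p,0,+)$;
- $T\lambda\circ\lambda=\ell\circ\lambda$;
- $\mu(a,b)=0a+_{T\pi}\lambda b$ exhibits $A_2$ as the $T$-pullback of $T\pi$ along $0:M\to TM$.

A bundle map is *linear* if it commutes with the lifts.

We use two elementary facts.

- **(B1)** Linear maps preserve zeros and sums. Indeed $\xi\pi=p\lambda$, the map $\lambda$ is monic, and $\lambda(a+b)=\lambda a+_p\lambda b$.
- **(B2)** A $T$-limit of differential bundles along linear maps is a differential bundle. Indeed the equations hold componentwise, and limits commute with pullbacks.

The thesis instead asks that $\lambda$ be the $T$-equalizer of $T(\xi\pi)$ and $0p$. This follows from the universality of $\mu$. It implies Definition 1.1 by (B2), since both maps are linear endomorphisms of the tangent bundle of $A$.

An *anchor* is a linear map $\varrho:A\to TM$ over $M$. It determines the objects
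$$L=\{(u,v)\in A\times TA:\varrho u=T\pi\,v\},\qquad L^2=\{(u,v,w)\in L\times T^2A:T\varrho\,v=T^2\pi\,w\}$$
and the map $\hat\lambda=(\xi\pi,\lambda):A\to L$. By (B2), $L$ is a differential bundle over $A$ in two ways:

| | projection | zero | lift |
|---|---|---|---|
| first | $p\pi_1:(u,v)\mapsto pv$ | $(\xi\pi a,0a)$ | $\Lambda_1=\lambda\times\ell$ |
| second | $\pi_0:(u,v)\mapsto u$ | $(a,T\xi\,\varrho a)$ | $\Lambda_2=0\times(c\circ T\lambda)$ |

**Definition 1.2.** An *involution algebroid* is an anchored differential bundle with a map $\sigma:L\to L$ such that:

- **(I1)** $\sigma\sigma=1$;
- **(I2)** $\sigma$ is linear over $A$, that is, $\pi_0\sigma=p\pi_1$ and $T\sigma\circ\Lambda_1=\Lambda_2\sigma$;
- **(I3)** $\sigma\hat\lambda=\hat\lambda$;
- **(I4)** $T\varrho\circ\pi_1\sigma=c\circ T\varrho\circ\pi_1$;
- **(I5)** $\sigma\times c$ and $1\times T\sigma$ satisfy the braid (Yang–Baxter) relation on $L^2$.

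A morphism is a linear, anchor-preserving map $f$ such that $f\times Tf$ commutes with the involutions.

By (B1), $\sigma$ exchanges the two zero sections:
$$\sigma(\xi\pi a,0a)=(a,T\xi\,\varrho a).\tag{1}$$

**Remark 1.3.** The thesis treats $\pi_0\sigma=p\pi_1$ as part of linearity (§§3.3–3.4), though its definition does not display this equation. It has to be included: for $A=\mathbb R$ over a point, $\sigma(a,b,z)=(-b,-a,z)$ satisfies all the other equations.

## 2. The algebroid of a groupoid

Throughout Sections 2 and 3, $\mathcal E$ is a locally presentable cartesian closed category with an infinitesimal object $D$ (Cockett and Cruttwell, 2014, §5). Thus $D$ has a commutative, associative multiplication with an absorbing point $0$, and a map $\delta:D\to D(2)=D\sqcup_1D$. The tangent structure is $TX=X^D$, with
$$pv=v(0),\quad (0x)(d)=x,\quad \ell v(d)(e)=v(de),\quad cw(d)(e)=w(e)(d),\quad v+v'=[v,v']\circ\delta.$$
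All constructions below use only exponentials and equalizers, so we may write them with variables.

**Example 2.1.** Let $\mathsf{Weil}_1$ be the category of tensor products of the rigs $W_n=\mathbb N[x_1,\dots,x_n]/(x_ix_j)$. It has a tangent structure with $T=W\otimes-$, where $W=W_1$. Its *transverse squares* are those of the form $U\otimes\square\otimes V$, where $\square$ expresses either $W_{m+n}=W_m\times_{\mathbb N}W_n$ or the universality of $\ell$.

A *Weil space* is a functor $\mathsf{Weil}_1\to\mathsf{Set}$ sending these squares to pullbacks. The category $\mathcal W$ of Weil spaces is locally presentable, being the category of models of a limit sketch. It is cartesian closed with infinitesimal object $D=\mathsf{Weil}_1(W,-)$ (Garner, 2018). So we may take $\mathcal E=\mathcal W$.

For any $F\in X^{D\times D}$ we have
$$\big(F(-,0)+F(0,-)\big)(d)=F(d,d).\tag{2}$$
Indeed, the composite of $\delta$ with the map $D(2)\to D\times D$ given by the two axes is the diagonal, by the unit law for addition.

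Let $G$ be a groupoid in $\mathcal E$, with source and target $s,t:G_1\to G_0$. For a pointed object $(P,0)$, put
$$G\langle P\rangle=\{F\in G_1^P: sF\text{ is constant and }F(0)\text{ is an identity}\},\qquad \pi F=sF(0).$$
This is contravariant in pointed maps.

**Lemma 2.2.** *The formula $F(x,y)=u(x);v(x)(y)$ gives an isomorphism*
$$G\langle P\times Q\rangle\cong\{(u,v)\in G\langle P\rangle\times G\langle Q\rangle^P: t\,u(x)=\pi\,v(x)\text{ for all }x\}.$$

*Proof.* The inverse is given by $u(x)=F(x,0)$ and $v(x)(y)=F(x,0)^{-1};F(x,y)$. ∎

**Proposition 2.3.** *The object $\operatorname{Lie}G=G\langle D\rangle$ is an involution algebroid over $G_0$, functorially in $G$. Its structure is*
$$\lambda a(k)(d)=a(kd),\qquad \varrho a(d)=t\,a(d),\qquad \sigma F(d,e)=F(e,d),$$
*where $L$ is identified with $G\langle D^2\rangle$ by Lemma 2.2.*

*Proof.* The object $G\langle D\rangle$ is the pullback of $(Ts,p):TG_1\to TG_0\times G_1$ along the map $m\mapsto(0m,1_m)$ from $G_0$. Regard $G_0$ and $G_1$ as zero bundles over themselves. Both maps are then linear, so (B2) makes $G\langle D\rangle$ a differential bundle. Its addition and lift are restricted from $TG_1$. The anchor is a restriction of $Tt$, so it is linear.

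If $F(d,e)=u(d);v(d)(e)$, then direct substitution gives
$$\pi_0F=F(-,0),\qquad p\pi_1F=F(0,-),\qquad (T\varrho\,\pi_1F)(d)(e)=tF(d,e),$$
$$\Lambda_1F(k)(d,e)=F(kd,e),\qquad\Lambda_2F(k)(d,e)=F(d,ke),\qquad \hat\lambda a(d,e)=a(de).$$
Axioms (I1)–(I4) follow by exchanging $d$ and $e$.

Applying Lemma 2.2 twice identifies $L^2$ with $G\langle D^3\rangle$, by
$$F(d_1,d_2,d_3)=u(d_1);v(d_1)(d_2);w(d_1)(d_2)(d_3).$$
Here $\sigma\times c$ exchanges $d_1$ and $d_2$, while $1\times T\sigma$ exchanges $d_2$ and $d_3$. So (I5) is the braid relation in $S_3$. A functor $G\to G'$ acts by postcomposition and preserves all this structure. ∎

**Observation 2.4.** Let $\operatorname{Pair}P$ be the groupoid with objects $P$ and arrows $P\times P$. Sending $F$ to $(x,y)\mapsto F(x)^{-1};F(y)$ identifies $G\langle P\rangle$ with the object of functors $\operatorname{Pair}P\to G$. The groupoid $\partial$ of the thesis (§5.5) is a coequalizer defined so as to represent $G\langle D\rangle$. Hence $\partial\cong\operatorname{Pair}D$, and $\operatorname{Lie}$ is the functor called $N_\partial$ there.

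## 3. The realization of an algebroid

We first write out what a morphism into $\operatorname{Lie}G$ is.

**Definition 3.1.** A *representation* of an involution algebroid $A$ in a groupoid $G$ is a pair of maps $f_0:M\to G_0$ and $f:A\times D\to G_1$ such that:

- **(R1)** $f(a,d)$ is an arrow from $f_0(\pi a)$ to $f_0(\varrho a(d))$, and $f(a,0)$ is an identity;
- **(R2)** $f(\lambda a(k),d)=f(a,kd)$;
- **(R3)** $f(u,d);f(v(d),e)=f(u',e);f(v'(e),d)$ whenever $\sigma(u,v)=(u',v')$.

Taking $k=0$ in (R2) shows that $f(\xi m,d)$ is an identity.

**Proposition 3.2.** *Morphisms $A\to\operatorname{Lie}G$ correspond naturally to representations of $A$ in $G$. The functor $\operatorname{Lie}$ has a left adjoint $|-|$.*

*Proof.* Transpose $f$ to a map $A\to G_1^D$. By the formulas of Proposition 2.3, (R1) says that this is an anchor-preserving bundle map into $\operatorname{Lie}G$. Condition (R2) says that it is linear, and (R3) says that it preserves the involution.

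The category $\mathsf{Gpd}(\mathcal E)$ is locally presentable, with limits and sufficiently filtered colimits computed in $\mathcal E$. The set of representations of $A$ in $G$ is a finite limit of sets $\mathcal E(X,G_n)$. Here the objects $X$ are fixed, and $G_n$ is the object of composable $n$-tuples. As a functor of $G$, this set therefore preserves limits and $\kappa$-filtered colimits for large $\kappa$. Such a functor on a locally presentable category is representable (Adámek and Rosický, 1994, Theorem 1.66). Let $|A|$ represent it. ∎

Write $[a,d]$ for the arrows of the universal representation. Then $|A|$ is the groupoid presented by these generators and (R1)–(R3). The unit and counit are
$$\eta(a)(d)=[a,d],\qquad \varepsilon[a,d]=a(d).$$

**Proposition 3.3.** *The universal map $M\to|A|_0$ is an isomorphism.*

*Proof.* The two sides of (R2) have the same endpoints, because $T\pi\circ\lambda=0\pi$ and $\varrho$ is linear. The two sides of (R3) have the same source by (I2), and the same target by (I4). Parallel arrows of a pair groupoid are equal. So a representation of $A$ in $\operatorname{Pair}X$ is just a map $M\to X$, and
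$$\mathcal E(|A|_0,X)\cong\mathsf{Gpd}(\mathcal E)(|A|,\operatorname{Pair}X)\cong\mathcal E(M,X).\qquad∎$$

From now on we identify $|A|_0$ with $M$.

### Products

Products of involution algebroids are computed componentwise. Let $A$ and $B$ be algebroids over $M$ and $N$. The next lemma is the usual description of a functor of two variables, stated for generators.

**Lemma 3.4.** *A functor $|A|\times|B|\to G$ is determined by its object map $M\times N\to G_0$ and its values*
$$g(a,n,d)\text{ on }([a,d],1_n),\qquad h(m,b,e)\text{ on }(1_m,[b,e]).$$
*Such data come from a functor exactly when $g$ is a representation of $A$ with parameter $n$, $h$ is a representation of $B$ with parameter $m$, and*
$$g(a,\pi b,d);h(\varrho a(d),b,e)=h(\pi a,b,e);g(a,\varrho b(e),d).\tag{3}$$

*Proof.* Since $\mathcal E$ is cartesian closed and has finite limits, it has internal functor groupoids (Johnstone, 2002, §B2.3). A functor $|A|\times|B|\to G$ is thus a representation of $A$ in $G^{|B|}$.

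An $X$-indexed object of $G^{|B|}$ is a functor $|B|\to G^X$, that is, an $X$-indexed representation of $B$ in $G$. Likewise, an $X$-indexed arrow is an $X$-indexed representation of $B$ in the groupoid of arrows and commuting squares of $G$. This amounts to two representations in $G$, together with components, indexed by $N$, that commute with the generators.

A representation of $A$ in $G^{|B|}$ therefore consists of objects $h(m,-,-)$ and arrows with components $g(a,-,d)$, subject to (3). Arrows compose componentwise, so its relations are (R1)–(R3) for $g$. ∎

**Proposition 3.5.** *The realization preserves finite products.*

*Proof.* Every element of the terminal algebroid is zero. A representation of it is therefore just an object, so $|1|\cong1$.

Put $H=|A\times B|$. The comparison functor $\Phi:H\to|A|\times|B|$ sends $[(a,b),d]$ to $([a,d],[b,d])$. To construct its inverse, take the identity on objects and set
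$$g(a,n,d)=[(a,\xi n),d],\qquad h(m,b,e)=[(\xi m,b),e].$$
These are representations, because $\varrho\xi=0$, $\lambda\xi=0\xi$, and $\sigma$ fixes $(\xi n,0\xi n)$ by (1).

Consider the element of $L(A\times B)$ given by
$$u=(a,\xi\pi b),\qquad v(d)=(\xi\varrho a(d),b).$$
Applying (1) in each factor shows that $\sigma$ sends it to
$$u'=(\xi\pi a,b),\qquad v'(e)=(a,\xi\varrho b(e)).$$
Relation (R3) for this element is exactly (3). Lemma 3.4 now gives a functor $\Psi:|A|\times|B|\to H$.

Since $[\xi n,d]$ and $[\xi m,e]$ are identities, $\Phi\Psi$ fixes both families of generators. Hence $\Phi\Psi=1$.

For the other composite, let $F(d,e)$ be the left side of (3). Then $\Psi\Phi[(a,b),d]=F(d,d)$. The two axes of $F$ are the tangent vectors $\eta(a,\xi\pi b)$ and $\eta(\xi\pi a,b)$ on $H_1$. The unit $\eta$ is linear, so it is additive by (B1). Equation (2) gives
$$F(d,d)=\big(\eta(a,\xi\pi b)+\eta(\xi\pi a,b)\big)(d)=\eta(a,b)(d)=[(a,b),d].$$
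Hence $\Psi\Phi=1$. ∎

### Tangent structure

For $P\in\mathcal E$, the powers $G^P$ and $A^P$ are a groupoid and an involution algebroid, with operations computed pointwise in $P$. The tangent structures in the theorem are the pointwise ones, $TG=G^D$ and $TA=A^D$. Their structure maps are induced by maps between $1$, $D$, $D(2)$ and $D^2$.

**Proposition 3.6.** *The adjunction $|-|\dashv\operatorname{Lie}$ is a tangent adjunction.*

*Proof.* Exchanging arguments gives an isomorphism $\theta:\operatorname{Lie}(G^P)\to(\operatorname{Lie}G)^P$. It is natural in $G$ and $P$, and compatible with iterated powers. So it makes $\operatorname{Lie}$ a tangent functor.

Transposing $\theta^{-1}\circ\eta^P$ gives a functor
$$\beta:|A^P|\to|A|^P,\qquad \beta[a,d](x)=[a(x),d].$$
This formula shows, on generators, that $\beta$ is also natural in $A$ and $P$ and compatible with iterated powers. So it makes $|-|$ a tangent functor.

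The condition on the unit is $\theta\circ\operatorname{Lie}\beta\circ\eta=\eta^P$, which is the definition of $\beta$. The condition on the counit is $\varepsilon^P\circ\beta\circ|\theta|=\varepsilon$. It holds because both sides send $[a,d]$ to $a(d)$. ∎

**Theorem 3.7 (The Lie Realization).** *Let $\mathcal E$ be a locally presentable cartesian closed category with an infinitesimal object, such as $\mathcal W$. There is a tangent adjunction*
$$|-|:\mathsf{Inv}(\mathcal E)\rightleftarrows\mathsf{Gpd}(\mathcal E):\operatorname{Lie}$$
*in which both functors preserve finite products and base spaces.*

*Proof.* The functor $\operatorname{Lie}$ preserves bases by construction, and products because it is a right adjoint. The remaining assertions are Propositions 3.2, 3.3, 3.5 and 3.6. ∎

## 4. The Weil nerve

In this section $\mathbb C$ is any tangent category. Like the thesis, we apply Leung's theorem to an auxiliary tangent structure. Placing that structure on a slice of $\mathbb C$ removes the need for a monoidal category of spans. The tangent functor is the prolongation of fibred objects used by de León, Marrero and Martínez (2005).

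We use two results of Leung (2017); see also Garner (2018, §2). Call $p,0,+,\ell,c$ and the projections $W_n\to W$ the *generators* of $\mathsf{Weil}_1$.

- **(L1)** A tangent structure extends to a monoidal action $V\mapsto T^V$ of $\mathsf{Weil}_1$ which sends the generators to the corresponding structure maps.
- **(L2)** Every map of $\mathsf{Weil}_1$ is built from generators by composition, tensor, and pairing into transverse squares.

For an anchored bundle $A$ and an object $X\to M$, define
$$P_nX=A_n\times_{T_nM}T_nX,$$
regarded as an object over $M$ through $\pi$. Write $P=P_1$. For $V=W_{n_1}\otimes\dots\otimes W_{n_k}$, write $P^V=P_{n_1}\cdots P_{n_k}$ and $A^V=P^VM$. As in the thesis, algebroids in this section are assumed to have all these prolongations $A^V$, as $T$-pullbacks. Let $\mathcal S\subseteq\mathbb C/M$ be the full subcategory they span. Pasting pullbacks gives
$$P^VX=A^V\times_{T^VM}T^VX.\tag{4}$$

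Suppose that $\sigma:L\to L$ satisfies (I4). For each generator $\phi:U\to V$, let $\phi^A:A^U\to A^V$ be the corresponding map $\pi,\xi,+,\hat\lambda,\sigma$ or projection. It lies over $\phi_M:T^UM\to T^VM$, by linearity of the anchor and (I4). By (4) it therefore defines a natural transformation
$$\phi^P=\phi^A\times\phi:P^U\Rightarrow P^V.$$

**Lemma 4.1.** *The maps $\phi^P$ satisfy the equations of a tangent structure on $\mathcal S$ if and only if $\sigma$ satisfies (I1)–(I5). In that case they form a tangent structure whose transverse squares are $T$-pullbacks in $\mathbb C$.*

*Proof.* By (4), each equation at $X$ has two components: the same equation at $M$, and the corresponding equation for $T$. So it suffices to work at $M$, where the equations read as follows.

1. The additive bundle axioms and the additivity of $\hat\lambda$ are axioms of $A$. Coassociativity holds because both composites send $a$ to $(\xi\pi a,0\xi\pi a,\ell\lambda a)$.
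2. The equations $cc=1$ and $c\ell=\ell$ and the braid relation are (I1), (I3) and (I5).
3. Additivity of the flip says that $\sigma$ is additive over $A$ between the two bundle structures on $L$. This includes (1) and $\pi_0\sigma=p\pi_1$, and it follows from (I1) and (I2) by (B1).
4. The remaining equation is $(1\times T\sigma)(\sigma\times c)(1\times T\hat\lambda)=(\hat\lambda\times\ell)\sigma$. By (1), its two sides send $(u,v)$ to $(\xi\pi u,\,T\sigma\,\Lambda_2(u,v))$ and $(\xi\pi u,\,\Lambda_1\sigma(u,v))$. Given (I1), they agree exactly when $T\sigma\circ\Lambda_1=\Lambda_2\sigma$.

This proves the equivalence.

For the limits, first take $X=M$. The pullback powers are the $A_n$. The square for universality of the lift has top edge $(\xi\pi,\mu):A_2\to L$. Pasting it with the square defining $L$ gives the square for $\mu$, so it is a $T$-pullback.

For general $X$, formula (4) expresses each of these squares as the fibre product of the square just considered and the corresponding square for $T$ at $X$, over the square for $T$ at $M$. It is a $T$-pullback because limits commute. For the same reason, each $P_n$ preserves $T$-pullbacks. ∎

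**Definition 4.2.** A *cartesian Weil complex* is a tangent functor $(F,\alpha):\mathsf{Weil}_1\to\mathbb C$ which sends transverse squares to $T$-pullbacks, and for which every naturality square of $\alpha$ is a $T$-pullback. Morphisms are tangent natural transformations.

**Theorem 4.3 (The Weil Nerve).** *The assignment $A\mapsto(V\mapsto A^V)$ is an equivalence from involution algebroids in $\mathbb C$ to cartesian Weil complexes.*

*Proof.* We construct the inverse functor, and show that it is essentially surjective and fully faithful.

*The algebroid of a complex.* Put $M=F\mathbb N$ and $A=FW$. Let $\pi,\xi,+$ be the images of $p,0,+$, and set
$$\varrho=\alpha_{\mathbb N},\qquad\lambda=\alpha_W\circ F\ell,\qquad\sigma=Fc.$$
The transformation $\alpha$ carries $F(W\otimes\psi)$ to $TF\psi$ by naturality. It carries $F(\phi\otimes V)$ to $\phi_{FV}$ by the tangent functor axioms. So the additivity and coassociativity of $\ell$ in $\mathsf{Weil}_1$ give those of $\lambda$. The tangent functor axioms for $p$, $\ell$ and $c$ at $\mathbb N$ say that $\varrho$ is an anchor and that (I4) holds.

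The square for $\mu$ is the image of the lift square, pasted with the naturality square of $\alpha$ at $p$. It is therefore a $T$-pullback.

The naturality square at $V\to\mathbb N$, and its fibre powers, identify $F(W_n\otimes V)$ with $P_nFV$. Under these identifications $F\ell=\hat\lambda$. Comparing the two pullback projections gives
$$F(W_n\otimes\psi)=P_nF\psi,\qquad F(\phi\otimes V)=\phi^P_{FV}\tag{5}$$
for all maps $\psi$ and generators $\phi$. Thus $F$ sends the tangent equations at $\mathbb N$ to the equations for $P$ at $M$. By Lemma 4.1, $A$ is an involution algebroid.

*Essential surjectivity.* Given $A$, apply (L1) to the tangent structure of Lemma 4.1, evaluate at $M$, and forget the map to $M$. This gives a functor $FV=A^V$ sending transverse squares to $T$-pullbacks.

Let $\alpha$ be the projection $PX\to TX$. Each $\phi^P$ lies over $\phi$, so $(F,\alpha)$ is a tangent functor. The naturality square at $V\to\mathbb N$ is the $T$-pullback defining $PA^V$. Since $\mathbb N$ is terminal, cancellation shows that every naturality square is a $T$-pullback. The algebroid of $F$ is $A$.

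*Full faithfulness.* A tangent natural transformation $\gamma:F\Rightarrow F'$ satisfies
$$\gamma_{W_n\otimes V}=(\gamma_W)_n\times T_n\gamma_V.$$
So it is determined by $(\gamma_W,\gamma_{\mathbb N})$. This pair commutes with $\pi,\varrho,\lambda$ and $\sigma$, and hence is an algebroid morphism.

Conversely, given an algebroid morphism, define $\gamma$ by this recursion. It commutes with $\alpha$ by construction. Consider the maps $\psi$ such that $\gamma$ is natural at $\psi\otimes V$ for every $V$. By (5) and (B1), this class contains the generators and is closed under $W_n\otimes-$. It is clearly closed under $-\otimes V$ and composition. It is closed under pairing because $F'$ preserves transverse squares. By (L2) it contains every map. ∎

For a groupoid $G$ in $\mathcal W$, Lemma 2.2 and induction identify $(\operatorname{Lie}G)^V$ with $G\langle D_V\rangle$, where $D_V=\mathsf{Weil}_1(V,-)$. This recovers the description of the Lie functor as a nerve, with $\partial(V)=\operatorname{Pair}D_V$.

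## 5. Lie algebroids

The calculations here are those of Chapter 3 of the thesis, which credits them in part to Garner and to Martínez. We carry them out in a trivialization, so no connections are needed.

**Theorem 5.1.** *Involution algebroids in smooth manifolds form a category isomorphic to that of Lie algebroids.*

*Proof.* *Bundles.* Let $A$ be a differential bundle. Since $\pi\xi=1$, the kernel $K$ of $T\pi$ along the zero section is a vector bundle, of locally constant rank. Universality of $\mu$ makes $\lambda:A\to K$ an additive diffeomorphism. The equation $T\lambda\circ\lambda=\ell\circ\lambda$ identifies $\lambda$ with the usual vertical lift of $K$. Conversely, a vector bundle is a differential bundle under its vertical lift, and this construction recovers it.

A map $f$ commuting with lifts is a restriction of $Tf$, so it is fibrewise linear. The converse is clear. Thus differential bundles are vector bundles, a result of MacAdam (2021). In particular $\pi$ is a submersion, and all prolongations exist.

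*Brackets.* Trivialize $A$ over a chart. A point of $L$ is then $(x;a,b,z)$, where $u=(x,a)$ and $v$ is the vector $(\varrho a,z)$ at $(x,b)$.

Axioms (I1) and (I2) force $\sigma(x;a,b,z)=(x;b,a,Z)$, with $Z$ linear in $(a,z)$ for fixed $b$, and in $(b,z)$ for fixed $a$. Therefore (I1)–(I3) hold exactly when
$$\sigma(x;a,b,z)=(x;b,a,z+C_x(a,b))$$
with $C$ bilinear and skew.

For sections $X$ and $Y$, the points $\sigma(X,TY\circ\varrho X)$ and $(Y,TX\circ\varrho Y)$ differ by a vertical vector. This difference does not depend on the trivialization. It is the section
$$[X,Y]=\partial_{\varrho X}Y-\partial_{\varrho Y}X+C(X,Y),$$
which is the general local form of a skew bracket satisfying the Leibniz rule.

Conversely, such a bracket gives local maps $\sigma$. They agree on overlaps, since each is determined by this description and by commuting with vertical translations. So maps satisfying (I1)–(I3) correspond bijectively to skew brackets satisfying the Leibniz rule.

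*The anchor.* Axiom (I4) reads
$$\varrho C(a,b)=(\partial_{\varrho a}\varrho)b-(\partial_{\varrho b}\varrho)a.$$
This is the identity $\varrho[X,Y]=[\varrho X,\varrho Y]$, which holds in every Lie algebroid. Assume it. The Jacobiator is then tensorial, so it can be tested on constant sections.

*The Jacobi identity.* Give $L^2$ the fibre coordinates $(a_1,a_2,a_3;z_{12},z_{13},z_{23};y)$. Here $u$, $v$ and $w$ have fibre components $a_1$, $a_2+dz_{12}$ and $a_3+dz_{13}+ez_{23}+de\,y$, to first order in each of $d$ and $e$. Put $C_{ij}=C(a_i,a_j)$ and $C_{i;jk}=(\partial_{\varrho a_i}C)(a_j,a_k)$. The maps $\sigma_1=\sigma\times c$ and $\sigma_2=1\times T\sigma$ have values
$$\sigma_1:\ (a_2,a_1,a_3;\ z_{12}+C_{12},z_{23},z_{13};\ y),$$
$$\sigma_2:\ (a_1,a_3,a_2;\ z_{13},z_{12},z_{23}+C_{23};\ y+C(z_{12},a_3)+C(a_2,z_{13})+C_{1;23}).$$
Both triple composites have first six coordinates $(a_3,a_2,a_1;z_{23}+C_{23},z_{13}+C_{13},z_{12}+C_{12})$. Their last coordinates are
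$$\sigma_1\sigma_2\sigma_1:\ y+C(z_{12}+C_{12},a_3)+C(a_1,z_{23})+C_{2;13},$$
$$\sigma_2\sigma_1\sigma_2:\ y+C(z_{12},a_3)+C(a_2,z_{13})+C_{1;23}+C(z_{13}+C_{13},a_2)+C(a_1,z_{23}+C_{23})+C_{3;12}.$$
By skewness, the second minus the first is
$$\sum_{\rm cyclic}\big(C_{1;23}+C(a_1,C_{23})\big)=\sum_{\rm cyclic}[a_1,[a_2,a_3]].$$
So (I5) is the Jacobi identity.

*Morphisms.* Let $f$ be a linear, anchor-preserving map. Then $f\times Tf$ sends $(a,b,z)$ to $(fa,fb,fz+(\partial_{\varrho a}f)b)$. It commutes with the involutions exactly when
$$fC(a,b)=C'(fa,fb)+(\partial_{\varrho a}f)b-(\partial_{\varrho b}f)a.$$
By the product rule, this is equivalent to
$$f[X,Y]=C'(fX,fY)+\partial_{\varrho X}(fY)-\partial_{\varrho Y}(fX)$$
for all sections $X,Y$. That is the definition of a Lie algebroid morphism (Higgins and Mackenzie, 1990), with $fX$ and $fY$ expanded in the constant frame. ∎

## 6. Conclusions

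Each assertion of the Lie realization theorem comes from the presentation (R1)–(R3). Bases are preserved because the relations equate parallel arrows. Products are preserved because the involution exchanges the two zero sections, which makes the generators of the two factors commute. The adjunction is tangent because the presentation allows parameters. The theorem is therefore independent of the Weil nerve, and it holds well beyond Weil spaces.

## References

- J. Adámek and J. Rosický (1994). *Locally Presentable and Accessible Categories*. Cambridge University Press.
- L. Aintablian and C. Blohmann (2025). Differentiable groupoid objects and their abstract Lie algebroids. arXiv:2412.19697.
- J. Bourke and R. Garner (2019). Monads and theories. *Adv. Math.* 351.
- M. Burke and B. MacAdam (2019). Involution algebroids: a generalisation of Lie algebroids for tangent categories. arXiv:1904.06594.
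- J. R. B. Cockett and G. S. H. Cruttwell (2014). Differential structure, tangent structure, and SDG. *Appl. Categ. Structures* 22.
- J. R. B. Cockett and G. S. H. Cruttwell (2018). Differential bundles and fibrations for tangent categories. *Cah. Topol. Géom. Différ. Catég.* 59.
- M. Crainic and R. L. Fernandes (2003). Integrability of Lie brackets. *Ann. of Math.* 157.
- M. de León, J. C. Marrero and E. Martínez (2005). Lagrangian submanifolds and dynamics on Lie algebroids. *J. Phys. A* 38.
- R. Garner (2018). An embedding theorem for tangent categories. *Adv. Math.* 323.
- P. J. Higgins and K. Mackenzie (1990). Algebraic constructions in the category of Lie algebroids. *J. Algebra* 129.
- P. T. Johnstone (2002). *Sketches of an Elephant*. Oxford University Press.
- G. M. Kelly (1974). Doctrinal adjunction. In *Category Seminar*, Lecture Notes in Math. 420.
- A. Kock (2006). *Synthetic Differential Geometry*, 2nd ed. Cambridge University Press.
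- M. Lanfranchi (2026). The Lie group-Lie algebra correspondence in tangent categories. arXiv:2609.03449.
- P. Leung (2017). Classifying tangent structures using Weil algebras. *Theory Appl. Categ.* 32.
- B. MacAdam (2021). Vector bundles and differential bundles in the category of smooth manifolds. *Appl. Categ. Structures* 29.
- B. MacAdam (2022). *The functorial semantics of Lie theory*. PhD thesis, University of Calgary. arXiv:2301.00305.
- H. Nishimura (2007). A functorial approach to the infinitesimal theory of groupoids. arXiv:0709.3629.
- J. Pradines (1967). Théorie de Lie pour les groupoïdes différentiables. *C. R. Acad. Sci. Paris* 264.
- J. Rosický (1984). Abstract tangent functors. *Diagrammes* 12.
- P. Ševera (2006). $L_\infty$ algebras as 1-jets of simplicial manifolds (and a bit beyond). arXiv:math/0612349.
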